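# Shellable degenerations of closures in a product of lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila and Boocher proved that the closure of a linear space in $(\mathbb P^1)^n$ and all of its initial degenerations are Cohen–Macaulay, with Betti numbers prescribed by a matroid. We strengthen Cohen–Macaulayness to shellability, and we do so for every multiplicity-free variety over every field. It follows that if all initial ideals of a prime ideal are squarefree, then they all define shellable complexes. This covers the closure of a linear space in an arbitrary product of projective spaces. The same method shells the external activity complex of any pair of matroids, as Berget and Fink predicted, and turns their homological formula for the $\omega$-invariant into a count of bases.

## 1. Introduction.

A variety $X\subset\mathbb A^n$ acquires a compactification $\widetilde X\subset(\mathbb P^1)^n$ when a point at infinity is added to each coordinate line. For a linear space, Ardila and Boocher [AB] showed that a matroid controls the equations, Betti numbers and initial ideals of $\widetilde X$, and that every initial ideal is Cohen–Macaulay. They asked whether the resulting simplicial complexes are shellable, and what happens in products of larger projective spaces.

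Their own complexes were shelled in [ACS]. Cohen–Macaulayness is now known much more generally, for all *multiplicity-free* varieties [Br, CDG1]. Shellability has not followed. It was left open in [BF] for the first natural extension, where one linear space is replaced by two. We prove it in full generality.

**Theorem 1.1.** *Let $X\subset \mathbb A^n$ be a multiplicity-free variety over any field, for instance a linear space. Every initial ideal of $I(\widetilde X)$, and every initial ideal of $I(X)$, is the Stanley–Reisner ideal of a shellable complex. The ideal $I(\widetilde X)$ and all of its initial ideals have the same multigraded Betti numbers, which depend only on the matroid of $X$.*

*For the closure of a linear space in any given product of projective spaces, the set of initial ideals depends only on the matroid, and each of them defines a shellable complex.*

The main new assertion is shellability. The shellings are explicit, and their restriction sets are given by Tutte's internal activity. They also exist for matroids that have no realization.

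The rest of this section gives precise statements, an example, and a comparison with earlier work. Sections 2 and 3 collect background. Section 4 proves a shelling criterion for matroids with signed circuits. Section 5 verifies the criterion twice, once for varieties and once for matroids. Section 6 deduces the main theorems. Section 7 treats more general degenerations and shows that two natural strengthenings are false.

### 1.1. Multiplicity-free closures.

Let $\mathbb F$ be a field. Let $X\subset\mathbb A^n$ have prime ideal $I(X)\subset\mathbb F[z_1,\dots,z_n]$ and function field $K$. The ideal $I(\widetilde X)\subset S=\mathbb F[x_1,y_1,\dots,x_n,y_n]$ is generated by the homogenizations $f^h$ of the elements $f\in I(X)$, where $z_i=x_i/y_i$. We grade $S$ by $\deg x_i=\deg y_i=e_i\in\mathbb Z^n$, and write $e_A=\sum_{i\in A}e_i$.

The *matroid of $X$* is the matroid $N$ on $[n]$ that records algebraic independence among $z_1,\dots,z_n\in K$. For a linear space it is dual to the matroid used in [AB]. Each circuit $C$ carries an irreducible relation $P_C\in I(X)\cap\mathbb F[z_C]$, unique up to scaling.

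We call $X$ *multiplicity-free* if $K=\mathbb F(z_B)$ for every basis $B$ of $N$. Equivalently, every coefficient of the multidegree of $\widetilde X$ is $0$ or $1$. Examples include affine and reciprocal linear spaces, unimodular toric varieties, and the varieties cut out by the maximal minors or the $2\times2$ minors of a generic matrix; see [HL, La].

Write $V_i=\{x_i,y_i\}$, $V_A=\bigcup_{i\in A}V_i$ and $V=V_{[n]}$. A *transversal* of $A$ is a subset of $V_A$ with one element in each $V_i$, $i\in A$. Fundamental circuits $C(B,i)$, fundamental cocircuits $D(B,i)$ and internally passive sets $IP(B)$ are recalled in Section 2.1.

**Definition 1.2.** A *signing* $\varepsilon$ of a matroid $N$ on $[n]$ chooses a transversal $\varepsilon(C)$ of each circuit $C$. Let $\varepsilon(C,i)$ be its element in $V_i$. The complex $\Delta(N,\varepsilon)$ has one facet for each basis $B$:
$$\sigma_B=V\setminus\{\varepsilon(C(B,i),i): i\notin B\}.$$
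Given a linear order on $[n]$, an *activity shelling* is a shelling in which the restriction set of $\sigma_B$ is
$$R(B)=\{\varepsilon(C(B,k_i),i): i\in IP(B)\},\qquad k_i=\min D(B,i).$$

### 1.2. Results on closures.

**Theorem 1.3.** *Let $X$ be multiplicity-free with matroid $N$, and let $<$ be a term order on $S$. Let $\varepsilon(C)$ be the set of variables in the leading monomial of $P_C^h$.*

*(a) The polynomials $P_C^h$ generate $I(\widetilde X)$ minimally and form a universal Gröbner basis.*

*(b) $\operatorname{in}_<I(\widetilde X)$ is the Stanley–Reisner ideal of $\Delta(N,\varepsilon)$.*

*(c) For every linear order on $[n]$, the complex $\Delta(N,\varepsilon)$ has an activity shelling.*

*(d) The rings $S/I(\widetilde X)$ and $S/\operatorname{in}_<I(\widetilde X)$ are Cohen–Macaulay and have the same $\mathbb Z^n$-graded Betti numbers. The nonzero ones are $\beta_{i,\,e_{[n]\setminus F}}=|\mu(F,\hat1)|$, where $F$ is a flat of corank $i$ in the dual matroid $N^*$ and $\mu$ is the Möbius function of its lattice of flats.*

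The order on $[n]$ in (c) need not be related to the term order. Taking links gives a statement that mentions no compactification and no grading.

**Theorem 1.4.** *Suppose that every initial ideal of a prime ideal in $\mathbb F[z_1,\dots,z_n]$ is squarefree. Then every initial ideal defines a shellable complex. The hypothesis holds for $I(X)$ exactly when $X$ is multiplicity-free.*

Over an algebraically closed field, the hypothesis also holds for the ideal of any irreducible subvariety of a product of projective spaces whose multidegree has coefficients $0$ and $1$ [Br; CDG2, §2]. For linear spaces we obtain more, over any field.

**Theorem 1.5.** *Fix a decomposition $\mathbb A^n=\mathbb A^{a_1}\times\dots\times\mathbb A^{a_m}$ into blocks of coordinates. Let $I$ be the ideal of the closure of a linear space $L\subset\mathbb A^n$ in $\mathbb P^{a_1}\times\dots\times\mathbb P^{a_m}$. For every term order, $\operatorname{in}_<I$ depends only on the matroid of $L$ and defines a shellable complex.*

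The equality of Betti numbers does not extend to this setting. The diagonal in $(\mathbb P^2)^3$ is defined by $2\times2$ minors, and some of its initial ideals have a cubic minimal generator [St, Proposition 4.11].

#### 1.2.1. An example.

Let $X\subset\mathbb A^4$ be the surface parametrized by $(s,\,t,\,s+t,\,s/t)$. Its matroid is uniform of rank $2$. Give $x_1/y_1,\dots,x_4/y_4$ weights close to $2,1,4,-3$. The homogenized relations, with leading monomials underlined, are
$$
\begin{aligned}
P^h_{123}&=x_1y_2y_3+y_1x_2y_3-\underline{y_1y_2x_3}, &
P^h_{124}&=\underline{x_1y_2y_4}-y_1x_2x_4,\\
P^h_{134}&=\underline{x_1y_3y_4}+x_1y_3x_4-y_1x_3x_4, &
P^h_{234}&=x_2y_3y_4+x_2y_3x_4-\underline{y_2x_3y_4}.
\end{aligned}
$$
For the order $1<2<3<4$, our construction gives the following shelling, read from left to right.

| $B$ | $12$ | $13$ | $14$ | $34$ | $24$ | $23$ |
|---|---|---|---|---|---|---|
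| $V\setminus\sigma_B$ | $x_3y_4$ | $y_2y_4$ | $y_2y_3$ | $x_1y_2$ | $x_1x_3$ | $y_1y_4$ |
| $R(B)$ | $\emptyset$ | $x_3$ | $y_4$ | $y_3y_4$ | $y_2y_4$ | $y_2x_3$ |

The lexicographic order of the bases is not a shelling. In that order, the only ridge of $\sigma_{24}$ lying in an earlier facet is $\sigma_{24}-y_4$, and it does not contain $\sigma_{24}\cap\sigma_{14}$.

### 1.3. Results on matroids.

Let $M$ be any matroid on $V$ with $\operatorname{rk}V_i\ge1$ for all $i$. Its *Dilworth truncation* $N(M)$ is the matroid on $[n]$ in which $I$ is independent when
$$\operatorname{rk}V_A\ge|A|+1\quad\text{for all nonempty }A\subset I.$$
Choose weights $w:V\to\mathbb R$ that are linearly independent over $\mathbb Q$. For each circuit $C$ of $N(M)$, some transversal of $C$ is a basis of $V_C$ (Lemma 2.1). Let $G_C$ be the lightest such transversal, and put $\varepsilon_{M,w}(C)=V_C\setminus G_C$.

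**Theorem 1.6.** *The complex $\Delta(N(M),\varepsilon_{M,w})$ has an activity shelling for every linear order on $[n]$. Its minimal nonfaces are the sets $\varepsilon_{M,w}(C)$.*

Take $M=M_1\oplus M_2$, with $M_1$ on the $x$'s and $M_2$ on the $y$'s. Then $N(M)$ is the diagonal Dilworth truncation of Berget and Fink, and our complex is their external activity complex $\Delta_w(M_1,M_2)$. (Any weight for which the $G_C$ are unique can be perturbed to one of ours.) Theorem 1.6 therefore proves the shellability that they expected [BF, §1].

Berget and Fink settled Speyer's tropical $f$-vector conjecture by expressing a matroid invariant $\omega$ as a sum of dimensions of homology groups. We can now say what it counts.

**Corollary 1.7.** *Let $M_0$ be a connected matroid of rank $d$ on $[n]$, $n\ge2$. Sign $N=N(M_0\oplus M_0)$ as above, and suppose that it has rank $2d-1$. Then $\omega(M_0)$ is the number of bases $B$ of $N$ such that $IP(B)=B$ and $\sigma_B\setminus R(B)$ contains exactly $d$ of the vertices $y_1,\dots,y_n$.*

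When $N$ has smaller rank, $\omega(M_0)=0$ by [BF].

### 1.4. Related results.

Brion [Br] proved that multiplicity-free subvarieties are normal and Cohen–Macaulay, and Larson [La] recently added $F$-rationality. Conca, De Negri and Gorla [CDG1, CDG2] showed that their initial ideals are squarefree and Cohen–Macaulay. They applied this to closures of linear spaces in products of projective spaces, whose multidegrees and equations were also studied by Li [Li]. The relation between multiplicity-freeness, squarefree initial ideals and universal Gröbner bases appears in work of Huang and Larson [HL].

Parts (a), (b) and (d) of Theorem 1.3, and the last sentence of Theorem 1.4, can be obtained from these works. We include proofs because they follow quickly from our argument for (c), which does not use Brion's theorem. The determinants in the proof of Theorem 1.5 are of the kind used in [Li, CDG1, BF].

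Shellability was known in special cases. Ardila, Castillo and Samper [ACS] proved it for linear spaces in $(\mathbb P^1)^n$, and for the external activity complex of any single matroid. Reciprocal linear spaces give broken circuit complexes [PS, Bj], and toric ideals give regular triangulations [St]. For the *generic* initial ideal, shellability is a property of polymatroids, which is used in [CCMM].

For a pair of matroids, Cohen–Macaulayness is a main theorem of [BF]. Wang [Wa] reproved it and extended it to tuples, using the vanishing theorems of [EFL]. Our proof of the stronger Theorem 1.6 is purely combinatorial.

Two borrowed ideas shape the argument. Recognizing a shelling by counting faces is in the spirit of Kalai [Ka]. The count itself uses the inequalities of Pajor [Pa] and Bollobás–Radcliffe [BR] for subsets of a cube.

## 2. Background on matroids.

We refer to [Ox, Bj] for standard notions.

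### 2.1. Internal activity.

Let $N$ have rank $r$ on the linearly ordered set $[n]$, and let $B$ be a basis. For $i\notin B$, let $C(B,i)$ be the unique circuit in $B+i$. For $i\in B$, let $D(B,i)$ be the set of $j$ such that $B-i+j$ is a basis. This is the complement of the closure of $B-i$.

An element $i\in B$ is *internally passive* if $i\ne\min D(B,i)$, and $IP(B)$ is the set of these elements. The activity expansion of the Tutte polynomial, evaluated at $(2,1)$, gives
$$\sum_B2^{\,r-|IP(B)|}=\iota(N),\tag{1}$$
where $\iota(N)$ is the number of independent sets.

### 2.2. Dilworth truncations.

Let $M$ be as in Section 1.3. The function $A\mapsto\operatorname{rk}V_A-1$ is increasing and submodular, so $N(M)$ is a matroid [Ox, §11.1]. Its circuits satisfy $\operatorname{rk}V_C=|C|$. The *type* of $G\subset V_A$ is the vector $(|G\cap V_i|)_{i\in A}$.

**Lemma 2.1.** *If $A$ has nullity at most $1$ in $N(M)$, then some transversal of $A$ is independent in $M$. If $a\neq b$ lie in a circuit $C$, then $V_C$ has a basis of type $\mathbf 1+e_a-e_b$.*

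*Proof.* Rado's theorem [Ox, §11.2] says that a list of sets has an independent system of distinct representatives if the union of any $p$ of them has rank at least $p$.

Let $A'\subset A$ have at least two elements. It contains an independent set of size $|A'|-1$, so $\operatorname{rk}V_{A'}\ge|A'|$. The same inequality holds for singletons by assumption. This proves the first claim. For the second, $C-b$ is independent, so Rado's theorem applies to the sets $V_i$, $i\in C-b$, with $V_a$ listed twice. ∎

We also use a theorem of Lovász [Lo]. Suppose that $M$ is represented by vectors, and intersect the span of each $V_i$ with one generic hyperplane. The resulting subspaces, of dimension at most one, represent $N(M)$.

### 2.3. Weighted exchange.

Take a matroid with real weights $w$, and partition its ground set into blocks. The type of a basis counts its elements in each block.

**Lemma 2.2** [Mu, Theorem 6.13]. *Let $G,G'$ be bases of types $u,u'$, and suppose that $u_a>u'_a$. Then there are a block $b$ with $u_b<u'_b$ and bases $H,H'$ of types $u-e_a+e_b$ and $u'+e_a-e_b$ such that*
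$$w(H)+w(H')\le w(G)+w(G').$$

In Murota's language, this says that aggregation preserves M-convexity.

### 2.4. Subsets of a cube.

Let $\mathcal F\subset\{0,1\}^E$ and $T\subset E$. We say that $\mathcal F$ *shatters* $T$ if it projects onto $\{0,1\}^T$. It *strongly shatters* $T$ if it contains a subcube whose free coordinates are $T$.

**Lemma 2.3** [Pa, BR]. *The number of strongly shattered sets is at most $|\mathcal F|$. The number of shattered sets is at least $|\mathcal F|$.*

*Proof.* Use induction on $|E|$. Slice $\mathcal F$ along a coordinate $s$ into $\mathcal F_0,\mathcal F_1\subset\{0,1\}^{E-s}$, so that $|\mathcal F|=|\mathcal F_0\cup\mathcal F_1|+|\mathcal F_0\cap\mathcal F_1|$. Let $T\subset E-s$. If $\mathcal F$ strongly shatters $T$ (respectively $T+s$), then the union (respectively the intersection) strongly shatters $T$. If the union (respectively the intersection) shatters $T$, then $\mathcal F$ shatters $T$ (respectively $T+s$). ∎

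## 3. Background on commutative algebra.

### 3.1. Shellings.

Order the facets of a pure complex. A face is *new* at the first facet containing it. The order is a *shelling* if, for every facet $\sigma$, the new faces form an interval $[R,\sigma]$. The set $R$ is the *restriction set* of $\sigma$.

A shellable complex is Cohen–Macaulay over every field. Its top reduced homology has rank equal to the number of facets with $R=\sigma$. A shelling induces a shelling of the link of any face $\tau$, with facets $\sigma\setminus\tau$ and restriction sets $R\setminus\tau$, for $\sigma\supset\tau$. See [Bj].

### 3.2. Circuit polynomials.

For a circuit $C$, the prime ideal $I(X)\cap\mathbb F[z_C]$ has height one. Its generator $P_C$ involves every variable of $C$.

Let $i\in C$, and extend $C-i$ to a basis $B$. By Gauss's lemma, $P_C$ is a minimal polynomial of $z_i$ over $\mathbb F(z_B)$. Hence *$X$ is multiplicity-free if and only if each $P_C$ has degree one in each of its variables.* In that case the monomials of $P_C^h$ are transversals of $C$.

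### 3.3. Gauss norms.

Give $\mathbb F$ a non-archimedean absolute value; it will be trivial until Section 7. Call $w\in\mathbb R^n$ *generic* if no nontrivial integer combination of its coordinates lies in $\log|\mathbb F^\times|$. Put $\lambda_i=\exp w_i$. The Gauss norm
$$\Big\|\sum_a c_az^a\Big\|=\max_a|c_a|\lambda^a$$
on polynomials is multiplicative and ultrametric, so it extends to rational functions. It satisfies
$$\|z_g\,\partial f/\partial z_g\|\le\|f\|.\tag{2}$$
This is clear for polynomials and follows in general from the quotient rule.

Let $X$ be multiplicity-free and $w$ generic. Each basis $B$ gives a Gauss norm $\|\cdot\|_B$ on $K=\mathbb F(z_B)$. The norms of $B$ and $B'$ agree on $\mathbb F(z_{B\cap B'})$.

The polynomial $P_C$ has a unique term of largest norm. Let $\varepsilon_{X,w}(C)$ be the corresponding monomial of $P_C^h$. For $i\notin B$, solving the linear equation $P_{C(B,i)}=0$ for $z_i$ shows that $\|z_i\|_B\ne\lambda_i$, and that
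$$\varepsilon_{X,w}(C(B,i),i)=x_i\iff\|z_i\|_B<\lambda_i.\tag{3}$$

## 4. Monotone signings and their shellings.

Fix a matroid $N$ of rank $r$ on $[n]$ and a signing $\varepsilon$. Let $\Delta=\Delta(N,\varepsilon)$. Let $\Delta'$ be the complex of subsets of $V$ that contain no $\varepsilon(C)$.

### 4.1. Counting faces.

Let $J\subset A\subset[n]$. For a complex $\Gamma$ on $V$, consider the faces that consist of $V_J$ together with a transversal of $A\setminus J$. They form a subset $\mathcal F_\Gamma(J,A)$ of a cube with coordinates $A\setminus J$. Let $\iota(J,A)$ be the number of independent sets $I$ with $J\subset I\subset A$.

**Lemma 4.1.** *For every signing,*
$$|\mathcal F_{\Delta'}(J,A)|\le\iota(J,A)\le|\mathcal F_\Delta(J,A)|.$$
*In particular $\Delta$ has at least $2^n\iota(N)$ faces. If $\Delta\subset\Delta'$, then $\Delta=\Delta'$ and both inequalities are equalities.*

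*Proof.* Let $I$ be independent with $J\subset I\subset A$, and extend it to a basis $B$. The facet $\sigma_B$ contains $V_I$ and meets every $V_i$. So $\mathcal F_\Delta(J,A)$ strongly shatters $I\setminus J$.

Now let $T\subset A\setminus J$, and suppose that $J\cup T$ contains a circuit $C$. No member of $\mathcal F_{\Delta'}(J,A)$ agrees with $\varepsilon(C)$ on $C\cap T$, so $T$ is not shattered.

Lemma 2.3 now gives both inequalities. Each independent set $I$ is counted for exactly $2^{|I|}2^{n-|I|}$ pairs $(J,A)$, which gives the bound on the number of faces. The last claim follows from the two inequalities. ∎

### 4.2. The criterion.

Let $\rho$ be an independent set of size $r-1$, and let $D$ be the complement of its closure. For distinct $a,b\in D$, let $C_{ab}$ be the circuit in $\rho+a+b$. It contains both $a$ and $b$. Put
$$s_a(b)=\varepsilon(C_{ab},a)\in V_a.$$
One may picture $D$ as a set of points on a tree, with $s_a(b)$ the side of $a$ on which $b$ lies. For distinct $i,j,k\in D$, we say that $j$ *separates* $i$ from $k$ if $s_j(i)\ne s_j(k)$. This is symmetric in $i$ and $k$.

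**Definition 4.2.** The signing is *monotone* if, for each $k\in[n]$, there is a function $\Psi_k$ from the circuits containing $k$ to a totally ordered set, with the following property. For every $\rho$, whenever $j$ separates $i$ from $k$,

- (M1) $s_k(i)=s_k(j)$, and
- (M2) $\Psi_k(C_{jk})>\Psi_k(C_{ik})$.

For a basis $B$, put $\Psi_k(B)=\Psi_k(C(B,k))$ if $k\notin B$, and $\Psi_k(B)=+\infty$ if $k\in B$. Relabel the ground set so that the chosen order is $1<\dots<n$. List the bases in *decreasing lexicographic order* of $(\Psi_1(B),\dots,\Psi_n(B))$, breaking ties arbitrarily.

**Lemma 4.3.** *If $\varepsilon$ is monotone and $v\in R(B)$, then $\sigma_B-v$ lies in an earlier facet.*

*Proof.* Let $v\in V_i$, and put $\rho=B-i$, $D=D(B,i)$ and $k=\min D$. Then $k\ne i$ and $v=s_i(k)$. Let $\Sigma$ consist of $k$ and the elements of $D$ that separate $i$ from $k$. Choose $j\in\Sigma$ with $\Psi_k(\rho+j)$ as small as possible.

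We claim that nothing separates $i$ from $j$. If $j=k$, then $\Sigma=\{k\}$ and the claim holds. Let $j\ne k$, and suppose that $l$ separates $i$ from $j$. Since $j$ separates $i$ from $k$, (M1) shows that $l\ne k$. Applying (M1) to the triple $i,l,j$ gives
$$s_j(l)=s_j(i)\ne s_j(k),$$
so $j$ separates $l$ from $k$. Applying (M1) to the triple $k,j,l$ gives
$$s_l(k)=s_l(j)\ne s_l(i),$$
so $l\in\Sigma$. But (M2) gives $\Psi_k(\rho+j)>\Psi_k(\rho+l)$, contrary to the choice of $j$. This proves the claim.

Put $B'=\rho+j$. By the claim, $\sigma_B$ and $\sigma_{B'}$ agree on $V_l$ for $l\in D\setminus\{i,j\}$. They also agree for $l\notin D$, since then either $l\in\rho$ or $C(B,l)=C(B',l)$. As $V_j\subset\sigma_{B'}$, we get $\sigma_B\setminus\sigma_{B'}=\{s_i(j)\}$. This vertex is $s_i(k)=v$: either $j=k$, or (M1) applies to the triple $k,j,i$.

Every $l<k$ lies outside $D$, so $\Psi_l(B')=\Psi_l(B)$. Also $\Psi_k(B')>\Psi_k(B)$, by (M2) or because $j=k$. Hence $B'$ precedes $B$. ∎

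**Theorem 4.4.** *If $\varepsilon$ is monotone, the order above is an activity shelling of $\Delta$. The minimal nonfaces of $\Delta$ are the sets $\varepsilon(C)$. The $\mathbb Z^n$-graded Hilbert function of its Stanley–Reisner ring depends only on $N$.*

*Proof.* By Lemma 4.3, every new face of $\sigma_B$ contains $R(B)$. We have $|\sigma_B|=n+r$ and $|R(B)|=|IP(B)|$. By (1), the number of faces of $\Delta$ is therefore at most
$$\sum_B2^{\,n+r-|IP(B)|}=2^n\iota(N).$$
Lemma 4.1 gives the reverse inequality. So every set in $[R(B),\sigma_B]$ is new, and the order is an activity shelling. Moreover $|\mathcal F_\Delta(J,A)|=\iota(J,A)$ for all $J\subset A$, and these numbers determine the Hilbert function.

Taking $J=\emptyset$ and $A=C$ shows that exactly one transversal of a circuit $C$ is a nonface. A transversal that differs from $\varepsilon(C)$ in $V_i$ lies in $\sigma_B$ for any basis $B\supset C-i$. So the nonface is $\varepsilon(C)$. Thus $\Delta\subset\Delta'$, and Lemma 4.1 gives $\Delta=\Delta'$. No $\varepsilon(C)$ contains another, so these are the minimal nonfaces. ∎

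## 5. Two sources of monotone signings.

In both constructions, $\Psi_k(C)$ is a finite multiset of positive real numbers. We order such multisets totally: $\Psi>\Psi'$ if the largest number whose multiplicities differ occurs more often in $\Psi$.

### 5.1. Signings from varieties.

**Proposition 5.1.** *If $X$ is multiplicity-free and $w$ is generic, then $\varepsilon_{X,w}$ is monotone.*

*Proof.* Let $k\in C$. Put $\zeta=z_k$ if $\varepsilon_{X,w}(C,k)=x_k$, and $\zeta=1/z_k$ otherwise; in the second case $z_k\neq0$ by (3). Regard $\zeta$ as an element of $\mathbb F(z_{C-k})$. Let $\Psi_k(C)$ be the multiset of nonzero numbers among
$$\|z_g\,\partial\zeta/\partial z_g\|,\qquad g\in C-k.$$
We may let $g$ range over any basis containing $C-k$, since the additional derivatives vanish.

Fix $\rho$, and suppose that $j$ separates $i$ from $k$. Put $K_\rho=\mathbb F(z_\rho)$, and abbreviate $\|\cdot\|_{\rho+a}$ to $\|\cdot\|_a$. These norms agree on $K_\rho$, where we omit the subscript.

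By (3), we can choose $u\in\{z_j,1/z_j\}$ so that
$$\|u\|_i<p<\|u\|_k,\qquad\text{where }p=\|u\|_j=\lambda_j^{\pm1}.$$
Let $\zeta\in\{z_k,1/z_k\}$ be the function attached to $C_{jk}$, and put $q=\|\zeta\|_k$. Then $\|\zeta\|_j<q$ by (3).

Since $K=K_\rho(u)=K_\rho(\zeta)$, there are $\alpha,\beta,\gamma,\delta\in K_\rho$ with $\alpha\delta\ne\beta\gamma$ and
$$\zeta=\frac{\alpha u+\beta}{\gamma u+\delta},\qquad u=\frac{\beta-\delta\zeta}{\gamma\zeta-\alpha}.$$
The inequalities $\|\zeta\|_j<q$ and $\|u\|_k>p$ become
$$
\begin{aligned}
\max(\|\alpha\|p,\ \|\beta\|)&<\max(\|\gamma\|pq,\ \|\delta\|q),\\
\max(\|\alpha\|p,\ \|\gamma\|pq)&<\max(\|\beta\|,\ \|\delta\|q).
\end{aligned}
$$
So $\|\delta\|q$ is strictly the largest of these four numbers. Scale so that $\delta=1$. Then $\|\gamma\|p<1$, $\|\alpha\|p<q$ and $\|\beta\|<q$. In particular $\|1+\gamma u\|_i=\|1+\gamma u\|_j=1$.

Put $m=\|\alpha-\beta\gamma\|p$, so that $0<m<q$. From
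$$\zeta-\beta=\frac{(\alpha-\beta\gamma)u}{1+\gamma u},\qquad u\frac{\partial\zeta}{\partial u}=\frac{(\alpha-\beta\gamma)u}{(1+\gamma u)^2}$$
we obtain
$$\|\zeta-\beta\|_i<m,\qquad\|\zeta-\beta\|_j=m,\qquad\|z_j\,\partial\zeta/\partial z_j\|_j=m.\tag{4}$$
It follows that $\|\zeta\|_i<q$. By (3) this is (M1), and the same function $\zeta$ is attached to $C_{ik}$.

For $g\in\rho$, put $b_g=z_g\,\partial\beta/\partial z_g\in K_\rho$. It is the same in the coordinates $\rho+i$ and $\rho+j$. Since $w$ is generic and $j\notin\rho$, no element of $K_\rho$ has norm $m$. So $\|b_g\|\ne m$.

Now apply (2) to $\zeta-\beta$, and use (4).

- In the coordinates $\rho+i$, the derivative $z_g\,\partial\zeta/\partial z_g$ differs from $b_g$ by an element of norm less than $m$. The derivative $z_i\,\partial\zeta/\partial z_i$ has norm less than $m$.
- In the coordinates $\rho+j$, the derivative $z_g\,\partial\zeta/\partial z_g$ differs from $b_g$ by an element of norm at most $m$. The derivative $z_j\,\partial\zeta/\partial z_j$ has norm exactly $m$.

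In both $\Psi_k(C_{ik})$ and $\Psi_k(C_{jk})$, the entries larger than $m$ are therefore exactly the numbers $\|b_g\|$ that exceed $m$. The number $m$ occurs in the second multiset and not in the first. This proves (M2). ∎

### 5.2. Signings from matroids.

For matroids we replace the norm of a derivative by the cost of a basis exchange. For $A\subset[n]$ and $u\in\mathbb Z^A$, let $\varphi_A(u)$ be the least weight of a basis of $V_A$ of type $u$, or $\infty$ if there is none. For $a\ne b$ in a circuit $C$, put
$$d_C(a,b)=\varphi_C(\mathbf 1+e_a-e_b)+\varphi_C(\mathbf 1-e_a+e_b)-2\varphi_C(\mathbf 1).$$
This is finite by Lemma 2.1. It is an integer combination of the weights on $V_C$.

**Proposition 5.2.** *The signing $\varepsilon_{M,w}$ is monotone, with $\Psi_k(C)$ the multiset of numbers $\exp(-d_C(g,k))$, $g\in C-k$.*

*Proof.* Fix $\rho$, and suppose that $j$ separates $i$ from $k$.

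*Step 1: placing the three circuits in one set.* Let $U=C_{ik}\cup C_{jk}$. By circuit elimination, $U$ is the union of any two of $C_{ij},C_{ik},C_{jk}$. The intersection $C_{ik}\cap C_{jk}$ is independent and nonempty, so submodularity gives
$$\operatorname{rk}V_U\le|C_{ik}|+|C_{jk}|-(|C_{ik}\cap C_{jk}|+1)=|U|-1.$$
Equality holds because $U-i-j$ is independent and nonempty.

For each $a\in U$, the set $U-a$ has nullity one. By Lemma 2.1, $V_U$ has a basis of type $\mathbf 1-e_a$. Let $G_a$ be the lightest one. It is unique, because distinct sets have distinct weights.

Write $\varphi=\varphi_U$. For distinct $a,b,c\in U$ define
$$[a|bc]=\varphi(\mathbf 1+e_a-e_b-e_c)+w(G_a)-w(G_b)-w(G_c)\in\mathbb R\cup\{\infty\}.$$
This is symmetric in $b$ and $c$.

Let $C\subset U$ be a circuit. A basis of $V_U$ has at most $|C|$ elements in $V_C$. Those with exactly $|C|$ are the unions of a basis of $V_C$ and a basis of the contraction $V_U/V_C$. Hence, for $c\in U\setminus C$, we have $G_c\cap V_C=G_C$. For $a\in C$ and $b\in U-a-c$, we also get
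$$[a|bc]+[b|ac]=\begin{cases}d_C(a,b)&\text{if }b\in C,\\ \infty&\text{if }b\notin C.\end{cases}\tag{5}$$

*Step 2: three inequalities.* For distinct elements of $U$ we claim that
$$[a|bc]\ge0,\tag{6}$$
$$[a|bc]\ge\min([a|bd],\,[a|cd]),\tag{7}$$
$$[a|bc]+[d|ac]\ge[d|bc].\tag{8}$$
We may assume that the left sides are finite. In each case, apply Lemma 2.2 at the block $a$ to lightest bases of types $\mathbf 1+e_a-e_b-e_c$ and $u'$, with $u'$ as follows.

- For (6), take $u'=\mathbf 1-e_a$. Either exchange gives the types $\mathbf 1-e_b$ and $\mathbf 1-e_c$.
- For (7), take $u'=\mathbf 1-e_d$. The exchange gives $\mathbf 1-e_c$ and $\mathbf 1+e_a-e_b-e_d$, or the same with $b$ and $c$ interchanged.
- For (8), take $u'=\mathbf 1+e_d-e_a-e_c$. Either exchange gives $\mathbf 1-e_c$ and $\mathbf 1+e_d-e_b-e_c$.

The resulting weight inequalities rearrange to (6), (7) and (8). By (7), the minimum of $[a|bc]$, $[a|bd]$, $[a|cd]$ is attained at least twice.

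*Step 3: separation forces $[j|ik]=0$.* The bases $G_i$ and $G_k$ restrict to $G_{C_{jk}}$ and $G_{C_{ij}}$. Since $j$ separates $i$ from $k$, they contain different elements of $V_j$. Call these $v\in G_i$ and $v'\in G_k$.

Split the block $V_j$ into $\{v\}$ and $\{v'\}$. Apply Lemma 2.2 to $G_i,G_k$ at the block $V_k$. The other block in the exchange is $V_i$ or $\{v'\}$.

Suppose that it is $V_i$. In the original blocks, $H$ then has type $\mathbf 1-e_k$ and contains $v$, while $H'$ has type $\mathbf 1-e_i$ and contains $v'$. So $H\ne G_k$ and $H'\ne G_i$. This gives $w(H)+w(H')>w(G_i)+w(G_k)$, a contradiction.

The other block is therefore $\{v'\}$. Then $H$ and $H'$ have types $\mathbf 1+e_j-e_i-e_k$ and $\mathbf 1-e_j$. Hence $[j|ik]\le0$, and (6) gives $[j|ik]=0$.

*Step 4: proof of* (M1). Put $m=[k|ij]$. By (5) and Step 3, $m=d_{C_{jk}}(j,k)$, so $m$ is finite. Of the four bases that define $[k|ij]$, only $G_k$ contains $v'$. So $w(v')$ has coefficient $1$ when $m$ is written as an integer combination of the weights.

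In particular $m\ne0$. If $k$ separated $i$ from $j$, Step 3 applied to $k$ would give $m=0$. This proves (M1). Since $j\notin C_{ik}$, we also see that no $d_{C_{ik}}(g,k)$ equals $m$.

*Step 5: proof of* (M2). By (5) and (6), $d_{C_{ik}}(i,k)=[i|jk]+m\ge m$. For $g\in U\setminus\{i,j,k\}$ put
$$p_g=[g|jk]+[k|gj],\qquad q_g=[g|ik]+[k|gi].$$
By (5), the finite $p_g$ are the remaining numbers $d_{C_{ik}}(g,k)$. Likewise the finite $q_g$ are the numbers $d_{C_{jk}}(g,k)$ with $g\ne j$.

Suppose that $p_g<m$. By (6), $[k|gj]<m=[k|ij]$, so (7) gives $[k|gi]=[k|gj]$. By (8),
$$[g|ij]+[k|gj]\ge m>[g|jk]+[k|gj].$$
So $[g|ij]>[g|jk]$, and (7) gives $[g|ik]=[g|jk]$. Thus $q_g=p_g$. Interchanging $i$ and $j$ in this computation shows that $q_g<m$ also implies $p_g=q_g$.

The two circuits therefore have the same values of $d(\cdot,k)$ below $m$, with multiplicity. The value $m$ occurs for $C_{jk}$ and not for $C_{ik}$. This proves (M2). ∎

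## 6. Proofs of the main theorems.

Theorem 1.1 summarizes Theorems 1.3, 1.4 and 1.5. In this section $\mathbb F$ has the trivial absolute value.

### 6.1. Closures in a product of lines.

We prove Theorem 1.3. On the finitely many monomials of the $P_C^h$, the term order is given by a weight vector, and a small perturbation does not change this. Taking $w_i$ to be the weight of $x_i$ minus the weight of $y_i$, we find a generic $w$ with $\varepsilon=\varepsilon_{X,w}$. Put $\Delta=\Delta(N,\varepsilon)$.

*Proof of (c).* Combine Proposition 5.1 and Theorem 4.4. ∎

*Proof of (b).* By Theorem 4.4, the Stanley–Reisner ideal $I_\Delta$ is generated by the leading monomials of the $P_C^h$. So $I_\Delta\subset\operatorname{in}_<I(\widetilde X)$. It suffices to show that the monomials outside $I_\Delta$ are linearly independent modulo $I(\widetilde X)$.

Let $f=\sum_b c_bx^by^{u-b}$ be a nonzero combination of such monomials, of degree $u$. Among the exponents that occur, let $a$ maximize $w\cdot a$. The monomial $x^ay^{u-a}$ is supported on some facet $\sigma_B$. Put $q_i=\|z_i\|_B/\lambda_i$, so that
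$$\|z^b\|_B=\lambda^b\prod_iq_i^{\,b_i}.$$
By (3), $a_i=0$ whenever $q_i<1$, and $a_i=u_i$ whenever $q_i>1$. So $b=a$ maximizes the product, with a positive value, and it strictly maximizes $\lambda^b$. The sum $f(z,1)$ therefore has a unique term of largest norm, and it is nonzero in $K$. Hence $f\notin I(\widetilde X)$. ∎

*Proof of (a).* By (b), the $P_C^h$ form a Gröbner basis for every term order. Their degrees $e_C$ are pairwise incomparable, so none is redundant as a generator. ∎

*Proof of (d).* We follow the specialization used in [AB]. By (c), $S/I_\Delta$ is Cohen–Macaulay of dimension $n+r$. Its quotient by the $n$ forms $x_i-y_i$ is the Stanley–Reisner ring of the independence complex of $N$, which has dimension $r$. So these forms are a regular sequence, and the two rings have the same $\mathbb Z^n$-graded Betti numbers. For the independence complex, these are the stated Möbius values [AB, §2.7].

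In each multidegree, at most one of these Betti numbers is nonzero. The Betti numbers of $S/I(\widetilde X)$ are bounded above by those of $S/I_\Delta$, and their alternating sums agree in each multidegree. Hence they are equal. The two rings then have the same dimension and projective dimension, so both are Cohen–Macaulay. ∎

### 6.2. Prime ideals with squarefree initial ideals.

*Proof of Theorem 1.4.* Suppose that all initial ideals of $I(X)$ are squarefree. Fix a circuit $C$ and $i\in C$. Use a lexicographic order in which the variables outside $C$ are largest and $z_i$ comes next. By elimination, $\operatorname{in}I(X)\cap\mathbb F[z_C]$ is generated by $\operatorname{in}P_C$. So this monomial is squarefree, and $P_C$ has degree one in $z_i$. Thus $X$ is multiplicity-free.

Now let $X$ be multiplicity-free, and let $<$ be a term order on $\mathbb F[z]$. Order the monomials of $S$ by comparing their $x$-parts with $<$, and then their $y$-parts lexicographically. For $f\in I(X)$, the substitution $x=z$, $y=1$ sends $\operatorname{in}f^h$ to $\operatorname{in}_<f$. By Theorem 1.3(a), $\operatorname{in}_<I(X)$ is generated by the squarefree monomials $\operatorname{in}_<P_C$.

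None of these monomials is $1$, so $\{y_1,\dots,y_n\}$ is a face of $\Delta(N,\varepsilon)$. The nonfaces of its link are generated by the $x$-parts of the sets $\varepsilon(C)$. This link is therefore the complex of $\operatorname{in}_<I(X)$. It is shellable by Theorem 1.3(c) and Section 3.1. ∎

### 6.3. Closures in a product of projective spaces.

**Lemma 6.1.** *Let $\xi_i$ and $\eta_i\ne0$ be linear forms on a vector space $\Lambda$, for $i\in[n]$. Let $M$ be their matroid on $V$, with $x_i$ labeling $\xi_i$ and $y_i$ labeling $\eta_i$. Let $I(X)$ be the ideal of relations among the functions $z_i=\xi_i/\eta_i$. Then $X$ is multiplicity-free with matroid $N(M)$. The monomials of $P_C^h$ are the sets $V_C\setminus G$, where $G$ runs over the transversals of $C$ that are bases of $V_C$.*

*Proof.* Let $l$ be the generic point of $\Lambda$. The differential $dz_i$ is a nonzero multiple of $\eta_i(l)\xi_i-\xi_i(l)\eta_i$. This vector spans the intersection of $\langle\xi_i,\eta_i\rangle$ with the hyperplane of forms that vanish at $l$. By Lovász's theorem, the differentials represent $N(M)$. Functions with independent differentials are algebraically independent, in any characteristic. So the independent sets of $N(M)$ are independent in the matroid of $X$.

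Let $C$ be a circuit of $N(M)$. The forms in $V_C$ span a space of dimension $|C|$. Let $Q_C$ be the determinant of the vectors $y_i\xi_i-x_i\eta_i$, $i\in C$, in a basis of this space. By multilinearity, $Q_C$ has exactly the stated monomials, and it is nonzero by Lemma 2.1.

At $(x_i,y_i)=(\xi_i(l),\eta_i(l))$ all of these vectors vanish on $l$, so they are dependent. Hence $Q_C(z,1)\in I(X)$, and the matroid of $X$ is $N(M)$. Finally, $P_C$ divides $Q_C(z,1)$ and involves every variable of $C$. Since $Q_C(z,1)$ has degree at most one in each variable, the two polynomials are proportional. ∎

*Proof of Theorem 1.5.* Let $\pi(i)\in[m]$ be the block containing the coordinate $i$. Take $\Lambda=L\oplus\mathbb F\oplus\mathbb F^m$, with linear forms $l_1,\dots,l_n$ on the first summand, $l_0$ on the second, and $s_1,\dots,s_m$ on the third. The multicone over the closure of $L$ is parametrized by the $n+m$ functions
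$$l_i/s_{\pi(i)}\quad(i\in[n]),\qquad l_0/s_p\quad(p\in[m]).$$
So $I$ is the ideal of relations among these functions.

The matroid of the numerators and denominators is determined by $\pi$ and the matroid of $L$. By Lemma 6.1, the multicone is multiplicity-free, and the monomials of its circuit polynomials are determined by the same data. The proof of Theorem 1.4 shows that their leading monomials generate $\operatorname{in}_<I$, and that its complex is shellable. ∎

### 6.4. Matroids.

*Proof of Theorem 1.6.* Combine Proposition 5.2 and Theorem 4.4. ∎

*Proof of Corollary 1.7.* Under these hypotheses, Berget and Fink prove [BF, proof of Theorem E] that
$$\omega(M_0)=\sum_\tau\dim\widetilde H_{2d-2}(\operatorname{link}\tau).$$
Here $\tau$ runs over the faces of $\Delta_w(M_0,M_0)$ that are transversals of $[n]$ with exactly $d$ of the vertices $y_i$.

By Section 3.1, the summand counts the bases $B$ with $\tau\subset\sigma_B$ and $\sigma_B\setminus\tau\subset R(B)$. We have $|\sigma_B\setminus\tau|=|B|$ and $|R(B)|=|IP(B)|$. So the condition says that $IP(B)=B$ and $\tau=\sigma_B\setminus R(B)$. Conversely, $\sigma_B\setminus R(B)$ is a transversal of $[n]$ whenever $IP(B)=B$. ∎

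## 7. Other degenerations.

### 7.1. Monomial flat limits.

An initial ideal is a limit along a torus orbit. Our method applies to any one-parameter family.

**Theorem 7.1.** *Let $\mathcal O$ be a discrete valuation ring with fraction field $\mathbb F$ and residue field $\kappa$. Let $X$ be multiplicity-free over $\mathbb F$, and let $I_0\subset\kappa[x,y]$ be the flat limit of $I(\widetilde X)$. If $I_0$ is a monomial ideal, then it is the Stanley–Reisner ideal of a complex with an activity shelling.*

*Proof.* Give $\mathbb F$ the absolute value of $\mathcal O$. Scale $P_C^h$ so that its largest coefficient has absolute value $1$. By Theorem 1.3(a), it spans $I(\widetilde X)$ in degree $e_C$. Its reduction therefore spans $I_0$ in that degree, and must be a single term.

For a sufficiently small generic $w$, the monomial of this term is $\varepsilon_{X,w}(C)$, for every $C$. By Proposition 5.1 and Theorem 4.4, the complex $\Delta=\Delta(N,\varepsilon_{X,w})$ has an activity shelling, and $I_\Delta\subset I_0$. The Hilbert function of $I_\Delta$ depends only on $N$. By Theorem 1.3(b) it equals that of $I(\widetilde X)$, and hence that of $I_0$. So $I_\Delta=I_0$. ∎

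### 7.2. Two limitations.

**Proposition 7.2.** *The complexes in Theorem 1.3 need not be vertex decomposable.*

*Proof.* Orient the complete graph on $\mathbb Z/5$ by the arrows $a\to a+1$ and $a\to a+2$. Let $X\subset\mathbb A^{10}$ be parametrized by $z_{a\to b}=t_b/t_a$. It is multiplicity-free by Lemma 6.1. Its circuits are the cycles, and $P_C$ is the product of the arrows pointing one way around $C$ minus the product of the others.

Take all $w_g$ close to $1$. If one direction has a strict majority on $C$, then $\varepsilon(C,g)=x_g$ exactly for the arrows $g$ in that direction. The arrow $0\to1$ is in the majority on the cycle $012$ and in the minority on $0241$. The arrow $0\to2$ is in the minority on $012$ and in the majority on $024$. By rotation, every arrow receives both signs.

So every vertex $v\in V_g$ is missing from some facet, and also lies in some facet $\sigma_B$ with $g\notin B$. The face $\sigma_B-v$ contains $V_B$, so it lies in no other facet. The deletion of $v$ therefore has maximal faces of two different sizes. As this holds for every $v$, the complex is not vertex decomposable. ∎

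Over an algebraically closed field, every $\mathbb Z^n$-graded ideal with the Hilbert function of $I(\widetilde X)$ is Cohen–Macaulay [CDG1, §1]. Shellability cannot be deduced in this way.

**Proposition 7.3.** *There is a non-shellable complex whose Stanley–Reisner ideal has the $\mathbb Z^{12}$-graded Hilbert function of $I(\widetilde L)$, for a general $3$-dimensional linear space $L\subset\mathbb A^{12}$.*

*Proof.* We use an example of Hall, as presented in [CCMW, Theorem 4.5]. It is a set $\mathcal H\subset\{0,1\}^{12}$ with $299$ elements that strongly shatters every $3$-set and shatters no $4$-set. None of its points lies in a unique maximal subcube of $\mathcal H$.

Identify points of the cube with transversals of $[12]$, and let $N$ be uniform of rank $3$. For each $4$-set $C$, let $\varepsilon(C)$ be a transversal missing from the projection of $\mathcal H$. Viewed as a subset of $V$, each subcube of $\mathcal H$ is a face of $\Delta'$. The subcube with free coordinates $B$ must therefore be $\sigma_B$. By Lemma 4.1, $\Delta=\Delta'$ and this complex has the required Hilbert function. In particular, the $\sigma_B$ are exactly the maximal subcubes of $\mathcal H$.

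Suppose that $\Delta$ has a shelling, with restriction sets $R_B$. No other facet contains $V_B$, so $R_B\subset V_B$. Counting all faces gives $\sum_B2^{3-|R_B|}=299$.

The interval $[R_B,\sigma_B]$ contains $2^{3-|R_B|}$ transversals of $[12]$ if $R_B$ contains no $V_i$, and it contains none otherwise. There are $299$ such transversals in all, so every interval contains one. The last facet then contains a point of $\mathcal H$ that lies in no other maximal subcube. This is a contradiction. ∎

By Theorem 7.1, this ideal is not a flat limit of multiplicity-free varieties.

## 8. Further questions.

- We have treated pairs of matroids. Are Wang's complexes [Wa] shellable for all tuples of matroids, including non-realizable ones?
- Which monotone signings arise from varieties?
- Ardila, Castillo and Samper determined the homotopy type of their complexes after the cone points are removed. What is it for a general $\Delta(N,\varepsilon)$?
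- Theorem 1.5 determines the Betti numbers of the initial ideals in any product of projective spaces, given the matroid and the field. What data determine the Betti numbers of the closure itself?
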